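\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\Wh}{\widehat W}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}

\title{Expansion of $K$-$k$-Schur functions for rectangles and near rectangles within the affine $K$-nilHecke ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg, Bergeron, Thomas and Zabrocki expanded the $k$-Schur function of a maximal rectangle as a sum of pseudo-translations. We lift their theorem to torus-equivariant $K$-theory and remove the requirement that the rectangle be maximal. The result is a cancellation-free formula for every rectangle with hook length at most $k$, and for every shape obtained from one by shortening its last row or column. We also expand the structure sheaf class of any union of maximal rectangles, and its analogue in every Lie type.
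\end{abstract}

\section{Introduction and Prerequisites}

The $k$-Schur functions $s^{(k)}_\lambda$ represent the Schubert classes in the homology of the affine Grassmannian \cite{Lam08}. Lam \cite{Lam06} placed them in the affine nilCoxeter algebra, where their coefficients are the $k$-Littlewood--Richardson coefficients. Berg, Bergeron, Thomas and Zabrocki \cite[Theorem 4.12]{BBTZ} found the expansion for a maximal rectangle $R=(c^r)$, with $c+r=k+1$. It consists of $\binom{k+1}{r}$ pseudo-translations. Analogous formulas hold for dominant coweights in all types \cite{Lam08,BBPZ}, and Berg, Saliola and Serrano \cite{BSS} treated a maximal rectangle with its last row shortened. For any $\lambda\subseteq R$ the coefficients are Schubert structure constants of a finite flag variety, by way of positroid varieties \cite{KLS}, and counting rules for those constants have just appeared \cite{HY,Lam26}. All of these results concern homology.

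Lam, Schilling and Shimozono \cite{LSS} set up the same problem in $K$-homology. The nilCoxeter algebra becomes the $0$-Hecke algebra or, equivariantly, the $K$-nilHecke ring. The expansions acquire terms of other lengths, whose signs they conjectured to alternate. Fewer explicit formulas are available here. The one-row case is in \cite{LSS}, and Brahma \cite{Br} recently gave finite-sum formulas for the equivariant Pieri classes.

This article gives a cancellation-free expansion in equivariant $K$-homology for the \emph{near rectangles}
\begin{equation}\label{eq:shape}
\lambda=(a^d,(a-1)^{r-d}),\qquad a,r\ge1,\quad a+r\le k+1,\quad 0\le d\le r,
\end{equation}
and for their transposes (Theorem \ref{thm:main} and Remark \ref{rem:transpose}). The formula starts from the pseudo-translations and repeatedly deletes cells. Forgetting the torus and keeping the longest terms recovers the theorem of \cite{BBTZ} when $\lambda=R$, and it also covers the shapes of \cite{BSS}.

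The conditions on the deleted cells are, after transposition, those found for the nilCoxeter algebra in \cite{BSS}. The nilCoxeter case of our formula amounts to iterating the down operators of that paper. What is new is the $K$-theoretic and equivariant formula, with its weights and their positivity. A single deletion step is an affine relative of the Pieri rules of Lenart and Sottile \cite{LeS} in $K$-theory, and of Fan, Guo, Li and Xiong \cite{FGLX} in equivariant quantum $K$-theory. Our proofs use neither.

We do not obtain a positive formula for an arbitrary shape. Also, the equivariant classes attached to $\lambda$ in different components of the affine Grassmannian of $GL_{k+1}$ have different expansions, and our positive formula is for the $r$th component. This distinction disappears when the torus is forgotten.

Section \ref{sec:formula} describes the formula. Section \ref{sec:identities} establishes the two identities on which it rests, and Section \ref{sec:proof} proves it. Section \ref{sec:app} derives a product rule and treats unions of maximal rectangles in all types.

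\subsection{The extended affine symmetric group}

Fix $k\ge1$ and put $n=k+1$. We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$.

Let $\Wh$ be the group of bijections $f:\Z\to\Z$ with $f(i+n)=f(i)+n$. It contains the affine symmetric group $W=\langle s_0,\dots,s_k\rangle$, the subgroup $W_0=\langle s_1,\dots,s_k\rangle=S_n$, and the rotation $\pi:i\mapsto i+1$. Every element is uniquely $\pi^jw$ with $w\in W$, and its length is defined to be $\ell(w)$. The \emph{translations} are the $f$ with $f(i)\equiv i \pmod n$ for all $i$. For $I\subseteq[n]$, let $\tau_I$ be the translation that adds $n$ to the elements of $I$ and fixes those of $[n]\setminus I$.

Let $\Wh^0$ be the set of $f$ with $f(1)<\dots<f(n)$, and let $W^0=W\cap\Wh^0$. Each coset $fW_0$ contains exactly one element of $\Wh^0$ and exactly one translation. The elements $w_\lambda$ of $W^0$ are indexed by $k$-bounded partitions.

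Rows of a diagram are numbered starting from the longest, and the cell $(i,j)$ carries the letter $s_{j-i}$, with indices modulo $n$. If $\lambda$ fits in a maximal rectangle, a reduced word for $w_\lambda$ is obtained by reading the rows from last to first, each from right to left. We call it the \emph{reading word} of $\lambda$.

\subsection{The affine $K$-nilHecke ring and $K$-$k$-Schur functions}

Let $\F=\mathbb Q(t_1,\dots,t_n)$. Put $t_{i+n}=t_i$, $x_i=t_i^{-1}$ and $t_I=\prod_{i\in I}t_i$. The group $\Wh$ acts by $f(t_i)=t_{f(i)}$, so translations act trivially. In the twisted group algebra $\KK=\F\rtimes\Wh$ define
\[
T_i=(1-t_i/t_{i+1})^{-1}(s_i-1).
\]
We recall some standard facts; see \cite{LSS}. The $T_i$ satisfy the braid relations, $T_i^2=-T_i$, and $\pi T_i=T_{i+1}\pi$. Reduced words therefore define elements $T_w$, and the elements $T_{\pi^jw}=\pi^jT_w$ form a basis of $\KK$ over $\F$. Coefficients are always written on the left. The element $T_i$ commutes with every $s_i$-invariant scalar, and
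\begin{equation}\label{eq:comm}
T_ix_i=x_{i+1}T_i-x_i,\qquad T_ix_{i+1}=x_i(T_i+1).
\end{equation}

Let $\one$ be the image of $1$ in the left module $\KK/\sum_{i=1}^k\KK T_i$. It is fixed by $W_0$, and $T_f\one=0$ for $f\notin\Wh^0$. This module has two bases over $\F$: the vectors $T_f\one$ for $f\in\Wh^0$, and the vectors $\tau\one$ for translations $\tau$.

\begin{defn}
For $f\in\Wh^0$, let $\kk_f$ be the unique $\F$-linear combination of translations such that $\kk_f\one=T_f\one$.
\end{defn}

These are the ideal sheaf Schubert classes in the equivariant $K$-homology of the affine Grassmannian. The next theorem connects them with $k$-Schur functions. We use it only to interpret our results.

\begin{thm}[Lam, Schilling and Shimozono {\cite[Sections 5--7]{LSS}}]\label{thm:LSS}
The coefficients of $\kk_{w_\lambda}$ in the basis $\{T_w\}$ are Laurent polynomials. Setting every $t_i=1$ gives the noncommutative $K$-$k$-Schur function $g^{(k)}_\lambda$ in the affine $0$-Hecke algebra. For $\ell(w)=|\lambda|$, the coefficient of $T_w$ in $g^{(k)}_\lambda$ is the coefficient of the standard basis element $\mathbf u(w)$ in the nilCoxeter expansion of $s^{(k)}_\lambda$.
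\end{thm}

\section{A formula for the classes indexed by near rectangles}\label{sec:formula}

Fix $c,r\ge1$ with $c+r=n$, and let $R=(c^r)$. A partition $\nu\subseteq R$ is regarded as having $r$ rows, some possibly empty.

\subsection{Pseudo-translations}

For $\nu\subseteq R$ put
\[
b_i=\nu_i+r+1-i,\qquad I(\nu)=\{b_1>\dots>b_r\}\subseteq[n].
\]
The element $u_\nu=\pi^rw_\nu\pi^{-r}$ lies in $W_0$. It is the permutation that maps $[r]$ onto $I(\nu)$ and is increasing on $[r]$ and on $[r+1,n]$. Hence the set
\[
\WW=\{w_\nu v:\ \nu\subseteq R,\ v\in W_0\}
\]
satisfies $\pi^r\WW=W_0\pi^rW_0$. The factorization $w=w_\nu v$ is unique and its lengths add. We call $\nu$ the \emph{shape} of $w$ and put $I(w)=I(\nu)$. Whenever $\pi^rw=u\pi^rv'$ with $u,v'\in W_0$, we have $I(w)=u([r])$.

For an $r$-subset $I\subseteq[n]$, let $z_I=\pi^{-r}\tau_I$. It sends $i\in[n]$ to $i+c$ if $i\in I$, and to $i-r$ otherwise. The $z_I$ are the pseudo-translations of \cite[Section 2.4]{BBTZ}. They belong to $\WW$, have length $rc$, and satisfy $I(z_I)=I$.

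\begin{eg}\label{eg:running}
Let $k=3$ and $R=(2,2)$. Recording only subscripts, with a bar between $w_\nu$ and $v$, the six pseudo-translations are
\[
0310|\,,\qquad 310|2,\qquad 10|21,\qquad 30|23,\qquad 0|213,\qquad |2132.
\]
Their shapes are $(2,2)$, $(2,1)$, $(2)$, $(1,1)$, $(1)$ and $\emptyset$.
\end{eg}

\subsection{Deleting cells}

\begin{defn}
Let $w=w_\nu v\in\WW$. A \emph{deletion} for $w$ is a set $S$ of cells of $\nu$ such that
\begin{enumerate}
\item each row contains at most one cell of $S$;
\item there are no cells $(i,j),(i',j')\in S$ with $i<i'$ and $j'<j\le\nu_{i'}$.
\end{enumerate}
A row is \emph{intact} if it contains no cell of $S$. It is \emph{leading} if it contains a cell of $S$ and no earlier row has a cell of $S$ in the same column.
\end{defn}

Let $T_{\nu\setminus S}$ be the product of the $T_i$ along the reading word of $\nu$, skipping the cells of $S$. Define $w\setminus S\in\WW$ by
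\begin{equation}\label{eq:delete}
T_{\nu\setminus S}\,T_v=(-1)^{\ell(w)-|S|-\ell(w\setminus S)}\,T_{w\setminus S}.
\end{equation}
The word on the left need not be reduced.

\subsection{Weights}

To a deletion $S$ we attach the following polynomial in a new variable $y$:
\[
\omega_S(y)=\prod_{i\text{ intact}}\Bigl(\frac{y}{t_{b_i}}-1\Bigr)\prod_{i\text{ leading}}\frac{y}{t_{b_i}}.
\]
For $N\subseteq[n]$ and a function $h(y)$, define
\[
h[N]=\sum_{p\in N}\frac{h(t_p)}{\prod_{q\in N\setminus\{p\}}(t_p-t_q)},\qquad H_N(h)=t_N\cdot(h/y)[N].
\]
Thus $h[N]$ is the usual divided difference, $H_\emptyset(h)=0$, and $H_{\{p\}}(h)=h(t_p)$.

Our weights will lie in the semiring
\[
\PP=\Z_{\ge0}\bigl[\,t_2/t_1-1,\ \dots,\ t_n/t_{n-1}-1\,\bigr].
\]
It contains $t_j/t_i$ and $t_j/t_i-1$ for $1\le i\le j\le n$. The proof of Lemma \ref{lem:positive} gives a recursion that computes the values of $H_N$ we need entirely within $\PP$.

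\begin{defn}\label{def:X}
Let $\lambda$ be as in \eqref{eq:shape} and put $m=a+r$. A \emph{chain} is a sequence $C=(I;S_n,S_{n-1},\dots,S_m)$, where $I\subseteq[n]$ has size $r$, $S_n$ is a deletion for $z_I$, $S_{n-1}$ is a deletion for $z_I\setminus S_n$, and so on. Let $w_C$ be the element that remains after the last deletion. Define
\begin{align*}
\wt(C)&=\frac{t_{I(\lambda)}}{t_{I(w_C)}}\;H_{[m-d,m]}(\omega_{S_m})\prod_{p=m+1}^{n}\omega_{S_p}(t_p),\\
X_\lambda&=\sum_C(-1)^{|\lambda|-\ell(w_C)}\wt(C)\,\pi^rT_{w_C}.
\end{align*}
\end{defn}

We will show that $X_\lambda=\kk_{\pi^rw_\lambda}$ and that every $\wt(C)$ lies in $\PP$.

\begin{eg}
Let $k=2$, $r=1$, $a=2$ and $d=0$, so that $\lambda=(1)$. The pseudo-translations are $10|$, $0|2$ and $|21$. There are six chains, one of weight zero, and
\[
X_{(1)}=\pi T_0+\frac{t_2}{t_1}\pi T_1+\frac{t_3}{t_1}\pi T_2
-\Bigl(\frac{t_3}{t_2}-1\Bigr)\pi T_0T_2-\frac{t_2}{t_1}\Bigl(\frac{t_3}{t_1}-1\Bigr)\pi T_2T_1.
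\]
\end{eg}

\section{Two identities}\label{sec:identities}

For $w\in\WW$ we use the normalization $E_w=t_{I(w)}^{-1}\,\pi^rT_w$.

\subsection{The maximal rectangle}

In \cite{BBTZ} a commutation relation is deduced from the expansion. We argue in the opposite direction.

\begin{prop}\label{prop:central}
If $Y\in\KK$ commutes with $\pi$ and with every $T_i$, then $Y$ is an $\F$-linear combination of translations.
\end{prop}

\begin{proof}
Let $Y'$ be the combination of translations with $Y'\one=Y\one$. For $1\le i\le k$ we have $T_iY\one=YT_i\one=0$, so $s_i$ fixes $Y'\one$. Now $s_iY's_i$ is a combination of translations with the same value on $\one$, so it equals $Y'$. Since $Y'$ also commutes with scalars and translations, it is central in $\KK$.

The difference $D=Y-Y'=\sum_gq_gT_g$ therefore commutes with every $T_f$. It kills $\one$, and hence kills every $T_f\one$. Suppose $D\ne0$, and choose $g$ of greatest length with $q_g\ne0$. By \cite[Lemma 4.8]{BBTZ},
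\begin{equation}\label{eq:faithful}
\text{there is } f\in\Wh^0 \text{ with } gf\in\Wh^0 \text{ and } \ell(gf)=\ell(g)+\ell(f).
\end{equation}
(A proof for all types is included in Section \ref{sec:types}.) If $\ell(g')\le\ell(g)$ and $T_{g'}T_f=\pm T_{gf}$, then this product is reduced, so $g'=g$. The coefficient of $T_{gf}\one$ in $DT_f\one$ is thus $q_g\neq0$, a contradiction.
\end{proof}

For $r\le m\le n$ define
\[
Z_m=\sum_{I\subseteq[m],\ |I|=r}t_I^{-1}\prod_{b\in I,\ p\in[m]\setminus I}(1-t_p/t_b)^{-1}\;\tau_I .
\]

\begin{lemma}\label{lem:local}
Let $Q=(a^r)$ with $0\le a\le c$, and let $m=a+r$. Then $E_{w_Q}\one=Z_m\one$.
\end{lemma}

\begin{proof}
We have $I(Q)=[a+1,m]$ and $E_{w_Q}\one=t_{I(Q)}^{-1}T_{u_Q}\pi^r\one$. We claim that $T_i$ kills this vector for $1\le i<m$.

If $i\ne a$, then $T_i$ commutes with $t_{I(Q)}$. Moreover $T_iT_{u_Q}=T_{u_Q}T_j$ for some $j\in[k]\setminus\{r\}$, and $T_j\pi^r\one=\pi^rT_{j-r}\one=0$. If $i=a$, use $T_ax_{a+1}=x_a(T_a+1)$ and $(T_a+1)T_{u_Q}=0$. This proves the claim, so the vector is fixed by $S_m$.

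The element $T_{u_Q}$ is a combination of the permutations $u\le u_Q$, and $u\pi^r\one=\tau_{u([r])}\one$. Among these $u$, only $u_Q$ maps $[r]$ to $I(Q)$. Expanding a reduced word shows that its coefficient in $T_{u_Q}$ is $\prod_{p\le a<b\le m}(1-t_p/t_b)^{-1}$. So the two sides have the same coefficient on $\tau_{I(Q)}\one$. The remaining coefficients agree by $S_m$-invariance.
\end{proof}

\begin{thm}\label{thm:max}
We have $Z_n=\sum_{|I|=r}E_{z_I}$. Consequently
\[
\kk_{\pi^rw_R}=\sum_{|I|=r}\frac{t_{I(R)}}{t_I}\,\pi^rT_{z_I}.
\]
\end{thm}

\begin{proof}
Let $Y=\sum_IE_{z_I}=\sum_It_I^{-1}T_{\tau_I}$. Conjugation by $\pi$ permutes its terms. We check that $Y$ commutes with $T_i$ for $1\le i\le k$. The case $i=0$ then follows by conjugation.

If $I$ contains both or neither of $i$ and $i+1$, then $T_i$ commutes with $t_I$ and with $T_{\tau_I}$. The other subsets come in pairs $I=L\cup\{i\}$ and $J=L\cup\{i+1\}$. From the descents of $\tau_I$ and $\tau_J$ we get
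\[
T_iT_{\tau_I}=T_{\tau_J}T_i,\qquad T_{\tau_I}T_i=-T_{\tau_I},\qquad T_iT_{\tau_J}=-T_{\tau_J}.
\]
The common factor $t_L^{-1}$ commutes with $T_i$, and \eqref{eq:comm} gives
\begin{align*}
T_i(x_iT_{\tau_I}+x_{i+1}T_{\tau_J})
&=x_{i+1}T_iT_{\tau_I}-x_iT_{\tau_I}+x_i(T_i+1)T_{\tau_J}\\
&=(x_iT_{\tau_I}+x_{i+1}T_{\tau_J})T_i.
\end{align*}

By Proposition \ref{prop:central}, $Y$ is a combination of translations. The only $\tau_I$ in $\Wh^0$ is $\tau_{I(R)}=\pi^rw_R$. Hence $Y\one=E_{w_R}\one=Z_n\one$ by Lemma \ref{lem:local}, and both statements follow.
\end{proof}

\subsection{The deletion operator}

Adjoin $y$ to $\KK$ as a central variable. On the $\F[y]$-span of $\pi^r\WW$ define a left $\F[y]$-linear map by
\[
M_y(\pi^rw)=\prod_{b\in I(w)}(1-yx_b)\cdot\pi^rw.
\]
We write $M_{t_p}$ for the map obtained by putting $y=t_p$ in the coefficients. The definition of $Z_m$ gives
\begin{equation}\label{eq:step}
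M_{t_m}Z_m=Z_{m-1}\qquad(r<m\le n).
\end{equation}

\begin{prop}\label{prop:delete}
For $w\in\WW$,
\[
M_yE_w=\sum_S(-1)^{\ell(w)-r-\ell(w\setminus S)}\,\omega_S(y)\,E_{w\setminus S},
\]
where $S$ runs over the deletions for $w$. Moreover, if row $i$ is the first row that meets $S$, then $I(w\setminus S)$ consists of $b_1,\dots,b_{i-1}$ together with numbers smaller than $b_i$.
\end{prop}

\begin{proof}
Put $\phi_q=1-yx_q$. For $u,v\in W_0$ we have $M_y(u\pi^rv)=u\,\phi_1\cdots\phi_r\,\pi^rv$. By linearity, for $w=w_\nu v$,
\[
M_y(\pi^rT_w)=T_{u_\nu}\,\phi_1\cdots\phi_r\,\pi^rT_v.
\]
In $T_{u_\nu}$ the cell $(i,j)$ contributes the letter $T_{r+j-i}$. We move the scalar to the left one letter at a time, beginning with row $1$ and taking each row in order of increasing column. By \eqref{eq:comm},
\begin{align}
T_q\,\phi_q&=\phi_{q+1}T_q+yx_q,\label{eq:r1}\\
T_q\,\phi_q\cdot yx_{q+1}&=yx_q\cdot\phi_{q+1}T_q+yx_q,\label{eq:r2}\\
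T_q\,yx_{q+1}&=yx_q\,(T_q+1).\label{eq:r3}
\end{align}

At each stage the part already processed is a sum of terms. Each term is a product of factors $\phi_q$ or $yx_q$, at distinct \emph{positions} $q\in[n]$, followed by the letters kept so far. The product of those letters is $\pm T_u$ for some $u\in W_0$. Call $u^{-1}(q)$ the \emph{label} of position $q$. Left multiplication by $T_q$ rearranges the labels at $q$ and $q+1$ so that the smaller one is at $q+1$. If it is there already, then $(T_q+1)T_u=0$.

We show by induction that, just before row $i$, the terms correspond to the deletions contained in the first $i-1$ rows and have the following form. Call a column \emph{marked} if it contains a deleted cell. For $j\le\nu_i$, say that position $r+1-i+j$ \emph{represents} column $j$.
\begin{enumerate}
\item[(a)] Each position $q\le r+1-i$ has label $q$ and factor $\phi_q$.
\item[(b)] A position representing an unmarked column has no factor, and its label exceeds $r$.
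\item[(c)] A position $q$ representing a marked column has factor $yx_q$. Its label is at most $r$, and is smaller than the labels representing the columns to its left.
\end{enumerate}
This is clear for $i=1$.

The letter of the cell $(i,j)$ is $T_q$ with $q=r+j-i$. It acts on position $q$, whose label we call the \emph{moving label}, and on the position $q+1$ representing column $j$. Afterwards position $q$ represents column $j$, and the moving label is the one at $q+1$.

At the start of the row the moving label is $r+1-i$. It is smaller than every label to its right and has a factor $\phi$. While this factor is present, \eqref{eq:r1} or \eqref{eq:r2} applies and produces two terms. In the first the letter is kept, and the two positions exchange their labels and factors. In the second the cell $(i,j)$ is deleted. Column $j$ is then represented by the label $r+1-i$ with factor $yx_q$, while its former label moves on with no factor.

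After a cell has been deleted, each unmarked column keeps its letter, and the smaller of the two labels moves on. If a marked column is reached, \eqref{eq:r3} applies. The moving label represented a column further to the left at the start of the row, so by (c) it is the larger of the two labels. The term therefore vanishes. Hence $(i,j)$ can be deleted exactly when no column $j'$ with $j<j'\le\nu_i$ is marked, which is the condition defining a deletion.

In a surviving term, the columns to the left of the deleted cell keep their labels. The column of the deleted cell receives a label smaller than all of theirs, and the columns to its right still have labels exceeding $r$. If the row is intact, no column changes its label. This proves (a)--(c) for the next row.

The moving label finishes at position $b_i$, which later rows do not touch. It has the factor $\phi_{b_i}$ if row $i$ is intact, and no factor otherwise. It exceeds $r$ exactly when row $i$ is leading. Let $B$ be the set of final positions of the marked columns, so that $|B|$ is the number of leading rows. The term of $S$ has scalar $\prod_{i\text{ intact}}\phi_{b_i}\prod_{q\in B}yx_q$. Collecting the positions with label at most $r$ gives
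\[
I(w\setminus S)=\{b_i:\ i\text{ not leading}\}\sqcup B.
\]
It follows that
\[
t_{I(w)}^{-1}\prod_{q\in B}yx_q=t_{I(w\setminus S)}^{-1}\prod_{i\text{ leading}}yx_{b_i}.
\]
There are $r-|S|$ intact rows, so \eqref{eq:delete} now yields the formula with the stated sign.

For the last assertion, the first row meeting $S$ is leading. A column marked in row $i'$ is then represented by a position smaller than $b_{i'}$, and its position never increases.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Throughout this section $\lambda$ is as in \eqref{eq:shape} and $m=a+r$. We apply $H_N$ to elements of $\KK[y]$ coefficient by coefficient.

\begin{lemma}\label{lem:strip}
We have $\kk_{\pi^rw_\lambda}=(-1)^d\,t_{I(\lambda)}\,H_{[m-d,m]}(M_yZ_m)$.
\end{lemma}

\begin{proof}
Write $M_yZ_m=\sum_jy^jP_j$. Each $P_j$ is a combination of translations that commutes with $S_m$. For $i<m$ and $q\in\F$ we therefore have
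\begin{equation}\label{eq:act}
T_i\,qP_j\one=\frac{s_i(q)-q}{1-t_i/t_{i+1}}\,P_j\one .
\end{equation}
For $a\le i\le m$ put
\[
q_{i,j}=t_{[a,m]}\,t_i^{-1}H_{[i,m]}(y^j)=t_{[a,m]}\,t_{[i+1,m]}\cdot(y^{j-1})\bigl[[i,m]\bigr].
\]
For $a\le i<m$, the monomial $t_{[a,m]}t_{[i+2,m]}$ is fixed by $s_i$. By the recursion for divided differences, the operator on scalars in \eqref{eq:act} thus sends $q_{i+1,j}$ to $-q_{i,j}$.

Let $Q=((a-1)^r)$. Lemma \ref{lem:local} and \eqref{eq:step} give
\[
\pi^rT_{w_Q}\one=t_{[a,m-1]}Z_{m-1}\one=\sum_jq_{m,j}P_j\one.
\]
Adding the cells $(1,a),\dots,(d,a)$ to $Q$ shows that $\pi^rT_{w_\lambda}=T_{m-d}\cdots T_{m-1}\,\pi^rT_{w_Q}$. Hence
\[
\pi^rT_{w_\lambda}\one=(-1)^d\sum_jq_{m-d,j}P_j\one.
\]
Since $I(\lambda)=[a,m]\setminus\{m-d\}$, the lemma follows from the definition of $\kk_{\pi^rw_\lambda}$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $N,A,B\subseteq[n]$ with $A\cap B=\emptyset$. Suppose that each element of $A\cup B$ either lies in $N$ or is smaller than every element of $N$. Suppose also that $A\ne\emptyset$ or $|B|\ge|N|-1$. Then
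\[
H_N\Bigl(\prod_{b\in A}\frac y{t_b}\prod_{b\in B}\Bigl(\frac y{t_b}-1\Bigr)\Bigr)\in\PP .
\]
\end{lemma}

\begin{proof}
We use induction on $|A|+|B|$. There are three base cases.
\begin{itemize}
\item If $N=\emptyset$, the value is $0$.
\item If $A=\{b\}$ and $B=\emptyset$, the value is $t_p/t_b$ when $N=\{p\}$, and $0$ otherwise.
\item If $A=\emptyset$ and $|B|=|N|-1$, the value is $1$. Indeed $H_N(y^j)=0$ for $0<j<|N|$, and $H_N(1)=(-1)^{|N|-1}$.
\end{itemize}

In any other case choose $b\in B$ if $B\neq\emptyset$, and $b\in A$ otherwise. Let $p=b$ if $b\in N$, and $p=\min N$ if not. The identity $((y-t_p)h)[N]=h[N\setminus\{p\}]$ gives, for $\varepsilon\in\{0,1\}$,
\[
H_N\Bigl(\Bigl(\frac y{t_b}-\varepsilon\Bigr)h\Bigr)
=\Bigl(\frac{t_p}{t_b}-\varepsilon\Bigr)H_N(h)+\frac{t_p}{t_b}\,H_{N\setminus\{p\}}(h).
\]
Take $h$ to be the product of the factors other than the one indexed by $b$. The hypotheses hold for both terms on the right, and both coefficients lie in $\PP$ because $b\le p$.
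\end{proof}

\begin{lemma}\label{lem:support}
Let $S$ be a deletion for $w\in\WW$, and suppose $I(w)\subseteq[p]$ with $r<p\le n$. Let $N=[p-e,p]$ with $0\le e\le r$. Then $H_N(\omega_S)\in\PP$ and $I(w\setminus S)\subseteq[p]$. If $H_N(\omega_S)\ne0$, then $N\not\subseteq I(w\setminus S)$.
\end{lemma}

\begin{proof}
Either some row is leading, or all $r\ge|N|-1$ rows are intact. So Lemma \ref{lem:positive} applies. The inclusion follows from the last assertion of Proposition \ref{prop:delete}.

Suppose $N\subseteq I(w\setminus S)$. For $i\le e+1$, the $i$th largest element of $I(w\setminus S)$ is then $p+1-i\ge b_i$. By the same assertion, the first $e+1$ rows are intact and $\{b_1,\dots,b_{e+1}\}=N$. Thus $\omega_S(t_q)=0$ for every $q\in N$, and $H_N(\omega_S)=0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\lambda=(a^d,(a-1)^{r-d})$ with $a,r\ge1$, $a+r\le k+1$ and $0\le d\le r$. Then
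\[
\kk_{\pi^rw_\lambda}=\sum_C(-1)^{|\lambda|-\ell(w_C)}\wt(C)\,\pi^rT_{w_C},
\]
where $C$ runs over the chains of Definition \ref{def:X}. Every weight $\wt(C)$ lies in $\PP$, so no cancellation occurs.
\end{thm}

\begin{proof}
By Theorem \ref{thm:max} and \eqref{eq:step},
\[
M_yZ_m=M_yM_{t_{m+1}}\cdots M_{t_n}\sum_IE_{z_I}.
\]
Apply Proposition \ref{prop:delete} to each of these $c-a+1$ operators, and substitute into Lemma \ref{lem:strip}. The terms are indexed by chains, and $C$ contributes $\pm\wt(C)\pi^rT_{w_C}$. The exponent of $-1$ is
\[
rc-r(c-a+1)-\ell(w_C)+d=|\lambda|-\ell(w_C).
\]
This proves the formula.

Now suppose $\wt(C)\ne0$. Apply Lemma \ref{lem:support} with $e=0$ for $p=n,n-1,\dots,m+1$ in turn. At each step $\omega_{S_p}(t_p)\in\PP$, and the resulting element $w$ has $I(w)\subseteq[p-1]$.

Apply the lemma once more with $p=m$ and $e=d$. We get $H_{[m-d,m]}(\omega_{S_m})\in\PP$, and $I(w_C)$ is a subset of $[m]$ that does not contain $[m-d,m]$. Its $i$th largest element is therefore at most $m+1-i$ for $i\le d$, and at most $m-i$ for $i>d$. These bounds are the elements of $I(\lambda)$. Hence $t_{I(\lambda)}/t_{I(w_C)}\in\PP$ as well.
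\end{proof}

\begin{cor}\label{cor:zero}
Let $\lambda$ be as in Theorem \ref{thm:main}, and let $\operatorname{col}(S)$ be the number of columns that meet $S$. In the affine $0$-Hecke algebra,
\[
g^{(k)}_\lambda=\sum_C(-1)^{|\lambda|-\ell(w_C)}\binom{\operatorname{col}(S_m)-1}{|S_m|-r+d}\,T_{w_C},
\]
summed over the chains in which each of $S_n,\dots,S_{m+1}$ has $r$ cells. Here $\binom{-1}{0}=1$, and a binomial coefficient with negative lower entry is $0$. In the affine nilCoxeter algebra, $s^{(k)}_\lambda$ is the sum of $\mathbf u(w_C)$ over those of these chains with $|S_m|=r-d$ and $\ell(w_C)=|\lambda|$.
\end{cor}

\begin{proof}
Let $\sigma\in W_0$ satisfy $\sigma(i)\equiv i+r\pmod n$. Then
\[
\kk_{w_\lambda}=\pi^{-r}\,\kk_{\pi^rw_\lambda}\,\sigma,
\]
since the right side is a combination of translations that sends $\one$ to $T_{w_\lambda}\one$.

Write $\sigma=\sum_v\psi_vT_v$. Since $s_i=1+(1-t_i/t_{i+1})T_i$, the $\psi_v$ are Laurent polynomials that specialize to $\delta_{v,1}$ when all $t_i=1$. They commute with $\kk_{\pi^rw_\lambda}$. So $g^{(k)}_\lambda$ is obtained from Theorem \ref{thm:main} by setting all $t_i=1$ and dropping $\pi^r$.

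Under this specialization, $H_N(\omega_S)$ becomes the coefficient of $(y-1)^{|N|-1}$ in the Taylor expansion of $y^{\operatorname{col}(S)-1}(y-1)^{r-|S|}$ at $y=1$. This gives the first formula. A contributing chain has $|S_m|\ge r-d$, and $\ell(w_C)=|\lambda|$ forces equality. The second formula then follows from Theorem \ref{thm:LSS}.
\end{proof}

For $\lambda=R$ we have $m=n$ and $d=r$, and only $S_n=\emptyset$ contributes. Thus $g^{(k)}_R=\sum_IT_{z_I}$. In particular $s^{(k)}_R=\sum_I\mathbf u(z_I)$, which is the theorem of \cite{BBTZ}.

\begin{eg}
We continue Example \ref{eg:running}, writing $T_{310}$ for $T_3T_1T_0$. For $\lambda=(1,1)$ take $a=2$ and $d=0$. We delete a cell from each of the two rows and obtain
\[
g^{(3)}_{(1,1)}=T_{01}+T_{30}+T_{31}+T_{12}+T_{02}+T_{23}.
\]
For $\lambda=(2,1)$ we delete either one cell, or two cells in different columns. The result is
\begin{align*}
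g^{(3)}_{(2,1)}={}&T_{310}+T_{010}+T_{030}+T_{031}+T_{102}+T_{302}+T_{312}\\
&+T_{021}+T_{121}+T_{023}+T_{323}+T_{213}-T_{31}-T_{02}.
\end{align*}
\end{eg}

\begin{remark}\label{rem:transpose}
Conjugation by $i\mapsto1-i$, together with $t_i\mapsto t_{1-i}^{-1}$, is an automorphism of $\KK$. It sends $T_i$ to $T_{-i}$ and $\pi$ to $\pi^{-1}$, and it preserves $W_0$, $\PP$ and the set of translations. It therefore turns Theorem \ref{thm:main} and Corollary \ref{cor:zero} into cancellation-free expansions of $\kk_{\pi^{-r}w_\mu}$ and $g^{(k)}_\mu$ for the transposed shape $\mu=(r^{a-1},d)$.
\end{remark}

\section{Two applications}\label{sec:app}

\subsection{A product rule}

Define $f*g$ by $T_fT_g=(-1)^{\ell(f)+\ell(g)-\ell(f*g)}T_{f*g}$.

\begin{thm}
Let $\lambda$ be as in Theorem \ref{thm:main}, and let $g\in\Wh^0$ be arbitrary. For a chain $C$ put $h_C=(\pi^rw_C)*g$. Then
\[
\kk_{\pi^rw_\lambda}\,\kk_g=\sum_{C:\ h_C\in\Wh^0}(-1)^{|\lambda|+\ell(g)-\ell(h_C)}\wt(C)\,\kk_{h_C},
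\]
and this sum is cancellation-free.
\end{thm}

\begin{proof}
Both sides are combinations of translations. They agree on $\one$ by Theorem \ref{thm:main}, since $\kk_g\one=T_g\one$.
\end{proof}

\subsection{Unions of maximal rectangles in all types}\label{sec:types}

Now let $\Wh$ be the extended affine Weyl group of any irreducible finite root system, with finite Weyl group $W_0$. Let $\F$ be the fraction field of the group algebra of the root lattice, with translations acting trivially. Put $T_i=(1-e^{\alpha_i})^{-1}(s_i-1)$, where $\alpha_0$ is the negative of the highest root. The elements of length zero replace the powers of $\pi$. The set $\Wh^0$ consists of the minimal representatives of $\Wh/W_0$, and $\kk_f$ is defined as before.

Let $\Gamma$ be a $W_0$-orbit of coweights. Exactly one of the translations $\tau_\gamma$, $\gamma\in\Gamma$, lies in $\Wh^0$; call it $\tau$. In type $A$ these elements $\tau$ correspond to the unions of maximal rectangles. The structure sheaf class of the Schubert variety of $\tau$ is the sum of the $\kk_f$ with $f\le\tau$. Let
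\[
\mathcal A=\{w\in\Wh:\ w\le\tau_\gamma\text{ for some }\gamma\in\Gamma\}
\]
be the admissible set of Kottwitz and Rapoport.

\begin{thm}
In equivariant $K$-homology,
\[
\sum_{f\in\Wh^0,\ f\le\tau}\kk_f=\sum_{w\in\mathcal A}T_w.
\]
\end{thm}

The longest terms give the nilCoxeter formulas of \cite{Lam08,BBPZ}. The identity is the one suggested by the degeneration studied by Zhu \cite{Z}. The idea that sums over Bruhat order ideals give central elements of $0$-Hecke algebras appears in work of He \cite{He}.

\begin{proof}
The proof of Proposition \ref{prop:central} applies unchanged once \eqref{eq:faithful} is known, so we check that first. Let $A$ be the fundamental alcove and $\mathcal C$ the dominant chamber. Given $g$, choose $\sigma\in W_0$ with $g^{-1}A\subseteq\sigma\mathcal C$. Take a coweight $\gamma$ deep in $-\sigma\mathcal C$ and put $f=\tau_\gamma\sigma$. The alcoves $g^{-1}A$ and $fA$ lie in opposite chambers, so no reflecting hyperplane separates $A$ from both. Hence $\ell(gf)=\ell(g)+\ell(f)$. Both $A$ and $g^{-1}A$ lie in $\gamma+\sigma\mathcal C=f\mathcal C$, which says that $f$ and $gf$ are in $\Wh^0$.

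Let $Y=\sum_{w\in\mathcal A}T_w$. Conjugation by an element of length zero permutes the $\tau_\gamma$, $\gamma\in\Gamma$, and so fixes $Y$. Since $\mathcal A$ is an order ideal,
\[
(T_i+1)Y=\sum_{w\in\mathcal A\cup s_i\mathcal A}T_w,\qquad
Y(T_i+1)=\sum_{w\in\mathcal A\cup\mathcal As_i}T_w.
\]
The first index set is the order ideal generated by the elements $\tau_\gamma$ and $s_i\tau_\gamma$. The second is generated by the elements $\tau_\gamma$ and $\tau_\gamma s_i$. These generating sets coincide, because conjugation by $s_i$ permutes the $\tau_\gamma$. So $Y$ commutes with every $T_i$.

By Proposition \ref{prop:central}, $Y$ is a combination of translations. Evaluating on $\one$ gives $Y=\sum_{f\in\mathcal A\cap\Wh^0}\kk_f$. Finally, let $w_0$ be the longest element of $W_0$. Then $\tau w_0$ is the longest element of $W_0\tau W_0$, so every element of $\mathcal A$ lies below it. An element of $\Wh^0$ below $\tau w_0$ lies below $\tau$. Hence $\mathcal A\cap\Wh^0=\{f\in\Wh^0: f\le\tau\}$.
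\end{proof}

\end{document}
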